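\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd,geometry,hyperref}

\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\LSym}{\mathbb L\mathrm{Sym}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\adic}{adic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Fol}{Fol}
\DeclareMathOperator{\ProFol}{ProFol}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\FMP}{FMP}
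\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Crys}{Crys}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Formal Leaf Spaces without Finiteness Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brantner, Magidson and Nuiten integrate partition Lie algebroids on locally coherent qcqs schemes to formal moduli stacks. Together with a theorem of Fu, this integrates the infinitesimal derived foliations that satisfy several finiteness conditions.

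We show that none of these conditions is needed. For any prestack $X$ over any animated ring, infinitesimal derived foliations on $X$ with eventually connective cotangent complex are equivalent to formal thickenings $X\to Y$ with a cotangent complex along $X$. This extends to an equivalence between pro-foliations and all formal thickenings, natural for arbitrary maps. Unbounded foliations still have leaf spaces, but need not be determined by them. We deduce that every partition Lie algebroid is encoded by a pro-system of filtered algebras, and we identify connective sheaves on a leaf space with crystals.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth foliation on a smooth complex variety $X$ can be recorded in three ways. One can give the Lie algebroid $E\subseteq T_X$ of vector fields along the leaves. One can give the de Rham complex $(\Lambda^*E^\vee,d)$ of forms along the leaves, with its Hodge filtration. Or one can give the map
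\[X\longrightarrow Y\]
to the formal leaf space, which identifies infinitesimally close points of a common leaf. Formal integration is the passage from either of the first two descriptions to the third.

All three have derived versions in every characteristic. Lie algebroids become \emph{partition Lie algebroids}, which are algebras over a monad on anchored pro-coherent sheaves. Brantner, Magidson and Nuiten \cite[Theorem 1.7]{BMN} prove that on a locally coherent qcqs derived scheme over a coherent ring, these are equivalent to \emph{formal moduli stacks}: formal leaf spaces for which $X\to Y$ is locally almost of finite presentation. De Rham complexes become the \emph{infinitesimal derived foliations} of To\"en and Vezzosi \cite{TV}. In \cite{BMN} these are integrated by first dualising them, using a theorem of Fu \cite{Fu}. That route requires coherence, and it requires the cotangent complexes of both $X$ and the foliation to be almost perfect.

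In this article we integrate the filtered algebra directly. The finiteness conditions then disappear, and filtered algebras turn out to classify all formal leaf spaces under an arbitrary prestack.

\begin{example}
Let $W^*$ be the continuous dual of the Lie algebra $\mathbb Q[[t]]\partial_t$ of formal vector fields. The Gelfand--Fuks complex $(\Lambda^*W^*,d)$ is a foliation on $X=\Spec(\mathbb Q)$ whose cotangent complex $W^*$ has infinite rank. Our results integrate it to a thickening $X\to Y$ with $L_{X/Y}\simeq W^*$, whose cohomology $\Gamma(Y,\OO)$ is the Gelfand--Fuks complex. This $Y$ is not a formal moduli stack, since $\hom(W^*,-)$ does not preserve direct sums of vector spaces.
\end{example}

\subsection{Statement of results}

\subsubsection*{Setup}
Let $R$ be an animated ring. We use two universes, called small and large. Rings and modules are small, whereas spaces and the indexing categories of pro-objects may be large. A \emph{prestack} is any functor from animated $R$-algebras to the $\infty$-category $\sS$ of spaces. A module is \emph{bounded} if it has only finitely many nonzero homotopy groups. Filtrations $\dots\to F^1\to F^0$ are decreasing, and $\hom$ denotes mapping spectra. The facts about filtered derived rings that we use are listed as (A1)--(A5) in Appendix \ref{app}.

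\subsubsection*{Foliations}
For an animated $R$-algebra $B$, let $\C_B$ be the $\infty$-category of filtered derived $R$-algebras $G$ equipped with an equivalence $\gr^0G\simeq B$. They need not be connective. Let $\N_B\subset\C_B$ consist of those $G$ such that $F^nG=0$ for $n\gg0$ and $\gr^nG$ is bounded for all $n\geq1$.

\begin{definition}\label{def:fol}
A \emph{foliation} on $\Spec(B)$ is a complete $\F\in\C_B$ for which the maps
\[\LSym^n_B(\gr^1\F)\longrightarrow\gr^n\F\]
are equivalences. Its \emph{cotangent complex} is $L_\F=\gr^1\F[1]$. A \emph{pro-foliation} is an object of $\Pro(\N_B)$ for which the same maps are equivalences of pro-objects in bounded $B$-modules (see Section \ref{sec:promod}).

We write $\Fol(B)\subset\C_B^\op$ and $\ProFol(B)\subset\Pro(\N_B)^\op$ for the resulting full subcategories, and $\Fol^-(B)\subset\Fol(B)$ for the foliations with $L_\F$ eventually connective.
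\end{definition}

Our foliations are the foliation-like algebras of Fu. Under his finiteness hypotheses they agree with the infinitesimal derived foliations of \cite{TV}, by \cite[Theorem 5.11]{Fu}. Foliations and pro-foliations pull back along all ring maps (Section \ref{sec:basechange}). Following \cite{TV}, we define
\[\Fol(X)=\lim_{\Spec(B)\to X}\Fol(B)\]
for a prestack $X$, and similarly $\Fol^-(X)$ and $\ProFol(X)$. Every foliation determines a pro-foliation, and this identifies $\Fol^-(X)$ with a full subcategory of $\ProFol(X)$.

\subsubsection*{Formal thickenings}
We use the terminology of \cite[Appendix B]{BMN}. A map of animated rings is a \emph{nilpotent extension} if it is surjective on $\pi_0$ with nilpotent kernel. A prestack \emph{has deformation theory} if it is convergent, i.e.\ preserves limits of Postnikov towers, and preserves pullbacks along nilpotent extensions. Put $X_{\inf}(A)=\colim_IX(\pi_0A/I)$, where $I$ runs over the nilpotent ideals of $\pi_0A$.

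\begin{definition}
A \emph{formal thickening} of a prestack $X$ is a map $X\to Y$ such that $Y$ has deformation theory and $X_{\inf}\to Y_{\inf}$ is an equivalence. These form a full subcategory $\Thick(X)$ of prestacks under $X$. The pullback of $Y$ along $X'\to X$ is the formal completion $Y\times_{X_{\inf}}X'_{\inf}$.

For $x\in X(B)$ and a connective $B$-module $M$, let $\mathrm{Der}_x(Y,M)$ be the fibre of $Y(B\oplus M)\to Y(B)$ over $x$. We say that $Y$ \emph{has a cotangent complex along $X$} if each functor $\mathrm{Der}_x(Y,-)$ is corepresented by an eventually connective module $x^*L_{Y/R}$.
\end{definition}

\subsubsection*{The main theorem}

\begin{theorem}[Main theorem]\label{main}
Let $X$ be any prestack over any animated ring $R$.
\begin{enumerate}
\item There is an equivalence of $\infty$-categories
\[\ProFol(X)\xrightarrow{\ \simeq\ }\Thick(X),\qquad P\longmapsto (X\to X/P),\]
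which is natural with respect to all maps of prestacks.
\item It identifies $\Fol^-(X)$ with the formal thickenings that have a cotangent complex along $X$. For $Y=X/\F$ and $x\in X(B)$, there is a fibre sequence
\[x^*L_{Y/R}\longrightarrow L_{B/R}\longrightarrow L_{x^*\F}.\]
\item Every $\F\in\Fol(X)$ has a leaf space $Y=X/\F$, and
\[\mathrm{Der}_x(Y,M)\simeq\Map_B\big(\fib(L_{B/R}\to L_{x^*\F}),M\big)\]
for bounded connective $M$. However, $\F\mapsto X/\F$ need not be conservative on $\Fol(X)$, so the connectivity hypothesis in (2) cannot be omitted.
\end{enumerate}
\end{theorem}

Both directions are given by formulas. Suppose that $X=\Spec(B)$ and that $A\to B$ is a nilpotent extension with bounded fibre. The extensions of $X\to X/\F$ to $\Spec(A)$ are then the maps in $\C_B$ from $\F$ to the completed derived adic filtration of $A$. Conversely, $\F\in\Fol^-(B)$ is the limit of these adic filtrations over all such extensions.

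The equivalence of \cite{BMN} sits inside Theorem \ref{main} as follows.

\begin{corollary}\label{cor:lie}
Let $X$ be a locally coherent qcqs derived scheme over a coherent animated ring $R$. There is a fully faithful functor $\mathfrak g\mapsto P_{\mathfrak g}$ from partition Lie algebroids on $X$ to $\ProFol(X)$ such that $X/P_{\mathfrak g}$ is the formal moduli stack of $\mathfrak g$.

If $X$ is affine, its image consists of those $P$ for which $\gr^1P$ is a small cofiltered limit of coherent modules, and the pro-coherent module underlying $\mathfrak g$ is $\hom(\gr^1P_{\mathfrak g},-)$. The dually almost perfect algebroids then correspond to the foliations with almost perfect cotangent complex.
\end{corollary}

Thus $P_{\mathfrak g}$ serves as a Chevalley--Eilenberg algebra that remembers $\mathfrak g$, with no condition on $\mathfrak g$ or $L_{X/R}$.

The leaf space also has the expected sheaves. A \emph{crystal} on $\F\in\Fol(B)$ is a complete filtered $\F$-module $N$ such that $\gr^0N\otimes_B\gr\F\to\gr N$ is an equivalence. Let $\Crys(\F)_{\geq0}$ consist of the crystals with $\gr^0N$ connective.

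\begin{theorem}\label{sheaves}
Let $X=\Spec(B)$, let $\F\in\Fol^-(B)$ and put $Y=X/\F$. There is an equivalence $\Crys(\F)_{\geq0}\simeq\QC(Y)_{\geq0}$ under which $\gr^0$ becomes restriction to $X$ and $F^0$ becomes $\Gamma(Y,-)$. In particular $F^0\F\simeq\Gamma(Y,\OO)$.
\end{theorem}

These statements relate to earlier work as follows.
\begin{enumerate}[label=(\alph*)]
\item Compared with \cite[Theorem 1.7]{BMN}, Theorem \ref{main} replaces algebras over the partition Lie algebroid monad by filtered commutative algebras. It places no hypothesis on $R$ or $X$, and no finiteness hypothesis on $X\to Y$ or on the maps along which one pulls back. We use the equivalence of \cite{BMN} only to deduce Corollary \ref{cor:lie}.
\item To\"en and Vezzosi \cite{TV} identify smooth infinitesimal foliations on smooth schemes with smooth formal groupoids. Fu \cite{Fu} identifies dually almost perfect partition Lie algebroids with almost perfect foliations, for coherent rings with $L_{B/R}$ almost perfect.
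\item When $X$ is the spectrum of a field, Marlasca Aparicio \cite{MA} classifies deformation functors on bounded nilpotent extensions of arbitrary size, by a monad on ultrasolid modules. She also proves that the adic filtration of any nilpotent extension with bounded fibre is complete; this fact reappears in Section \ref{sec:sheaves}.
\item In characteristic $0$, deformation functors are classified by Lie algebras and Lie algebroids in \cite{Hin,Pri,DAGX,GR,Nui}. Representing them by nonconnective pro-algebras, or dually by coalgebras, goes back to \cite{Hin,Man,Pri}. The classification over a field of characteristic $p$ is due to Brantner and Mathew \cite{BM}.
\end{enumerate}

The central step is Theorem \ref{invariance}: maps from a pro-foliation to a connective algebra with a finite filtration do not depend on that filtration. This is an analogue of the Goldman--Millson invariance theorem \cite{GM}, and its proof is modelled on the acyclic small extensions of \cite{Man,Pri}. We combine it with Lurie's resolution of deformation functors by prorepresentable ones \cite{DAGX}, and with the observation of \cite{BM} that polynomial functors interact well with totalisations. The reduction to the affine case adapts arguments of \cite{GR} and \cite[Section 5.1]{BMN}.

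\section{Changing filtrations}

Fix an animated $R$-algebra $B$. In this section we decompose a change of filtration on a connective ring into square zero extensions by filtered modules whose underlying module vanishes (Theorem \ref{tower}).

\begin{notation}
A filtered module $K$ is \emph{$m$-connective} if every $F^iK$ is; truncations and homotopy groups are also taken levelwise. We write $M(n)$ for the filtered module with $F^i=M$ for $i\leq n$ and $F^i=0$ for $i>n$. Unfiltered rings are given the filtration with $F^1=0$.

Thus $B$ is terminal in $\C_B$, and $\gr^n\colon\C_B\to\Mod_B$ preserves limits for $n\geq1$. Let $\C_B^-\subset\C_B$ consist of the objects with every $\gr^n$ eventually connective, and let $\N_B^\cn\subset\N_B$ consist of the connective objects. Both $\N_B$ and $\C_B^-$ are closed under finite limits.
\end{notation}

\subsection{The cotangent fibre}
For $G\in\C_B$, consider the filtered $B$-module $\Lambda(G)=B\otimes_GL_{G/R}$, and for $n\geq1$ put
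\[\Lambda_n(G)=F^0\Lambda(G)/F^{n+1}\Lambda(G),\qquad\lambda_n(G)=\gr^n\Lambda(G).\]
For a filtered $B$-module $K$ with $\gr^0K=0$, maps $G\to B\oplus K$ in $\C_B$ correspond to maps $\Lambda(G)\to K$. In particular,
\begin{equation}\label{eq:der}
\Map(G,B\oplus M(n))\simeq\Map_B(\Lambda_n(G),M).
\end{equation}
By (A1), we have $F^0\Lambda(G)=B\otimes_{F^0G}L_{F^0G/R}$ and $\gr^0\Lambda(G)=L_{B/R}$, and the graded module $\lambda(G)=(\lambda_n(G))_{n\geq1}$ is $L_{B/\gr G}[-1]$.

The first lemma is a graded form of Quillen's fundamental spectral sequence \cite{Qui}.

\begin{lemma}\label{weights}
For $G\in\C_B$ and $n\geq1$, the module $\gr^nG$ has a natural finite filtration whose successive quotients, for $k=n,\dots,1$, are
\[\bigoplus_{\sum k_i=k,\ \sum ik_i=n}\ \bigotimes_i\LSym_B^{k_i}(\lambda_i(G)).\]
In particular $\gr^1G=\lambda_1(G)$. The first stage is the multiplication map $\LSym^n_B(\gr^1G)\to\gr^nG$, and the last quotient is $\lambda_n(G)$.
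\end{lemma}

\begin{proof}
Form the adic filtration (A4) of $\gr G\to B$ in graded modules. Its $k$-th quotient is $\LSym_B^k(\lambda(G))$, and its $k$-th stage vanishes in weights $<k$. Indeed, both claims hold for free graded $B$-algebras on generators of positive weight, and pass to sifted colimits. Now take the part of weight $n$.
\end{proof}

Let $f\colon G\to G'$ be a map in $\C_B$, and put $Q=\cofib(\Lambda(f))=B\otimes_{G'}L_{G'/G}$. Then $\gr^0Q=0$, and the universal derivation gives a square
\begin{equation}\label{eq:square}
\begin{tikzcd}
G\arrow[r,"f"]\arrow[d]&G'\arrow[d]\\
B\arrow[r,"0"]&B\oplus Q.
\end{tikzcd}
\end{equation}
Write $h\colon\cofib(f)\to Q$ for the induced map of horizontal cofibres.

\begin{lemma}\label{hurewicz}
If $f$ is an equivalence on $\gr^i$ for $i<n$, where $n\geq1$, then $h$ is an equivalence on $\gr^i$ for $i\leq n$. If $G$ and $G'$ are connective, then $h$ is surjective on $\pi_0$.
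\end{lemma}

\begin{proof}
Let $S=B\otimes_GG'$. This is an augmented $B$-algebra with augmentation ideal $\bar S\simeq B\otimes_G\cofib(f)$, and $Q\simeq B\otimes_SL_{S/B}$. The map $h$ is the composite $\cofib(f)\to\bar S\to Q$.

The first map has fibre $\fib(G\to B)\otimes_G\cofib(f)$. The associated graded of this fibre lies in weights $>n$, and the fibre is connective if $G$ and $G'$ are. Since $\gr\bar S$ lies in weights $\geq n$, Lemma \ref{weights} for $S$ shows inductively that the second map is an equivalence on $\gr^i$ for $i\leq n$. In the connective case, (A1) exhibits the second map as the map from the $0$-simplices to the realisation of a simplicial connective module. It is therefore surjective on $\pi_0$.
\end{proof}

\begin{corollary}\label{principal}
Every $H\in\N_B$ is obtained from $B$ by finitely many pullbacks along maps $B\to B\oplus M(n)$, with $M$ bounded and $n\geq1$.
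\end{corollary}

\begin{proof}
Suppose that $F^{n+1}H=0$ with $n\geq1$, and apply Lemma \ref{hurewicz} to $f\colon H\to H/F^n$. We find that $\cofib(f)\to Q/F^{n+1}$ is an equivalence, so $Q/F^{n+1}\simeq M(n)$ with $M$ bounded. Hence \eqref{eq:square} becomes cartesian when $Q$ is replaced by $M(n)$. Conclude by induction on $n$.
\end{proof}

\subsection{Tame filtrations}

\begin{definition}
A filtered module $K$ is \emph{tame} if it is connective and, for every $m$, the module $F^iK$ is $m$-connective for all $i\gg0$. A filtered algebra is tame if its underlying module is.
\end{definition}

Tame modules are complete, and objects of $\N_B^\cn$ are tame.

\begin{theorem}\label{tower}
Let $f\colon G\to G'$ be a map in $\C_B$ such that $G$ is connective, $\Lambda(G)$ and $G'$ are tame, and $F^0f$ is an equivalence. Then $f$ factors through a tower $\dots\to G_1\to G_0=G'$ of tame objects of $\C_B$ such that:
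\begin{enumerate}
\item $G\to G_n$ is an equivalence on $F^0$, and on $\gr^i$ for $i\leq n$;
\item $G_{n+1}\simeq G_n\times_{B\oplus Q_n}B$ for a tame filtered $B$-module $Q_n$ with $F^0Q_n=F^1Q_n=0$.
\end{enumerate}
\end{theorem}

The proof rests on the following estimate, which takes the place of finiteness assumptions.

\begin{proposition}\label{tame}
If $G\in\C_B$ is tame, then so is $\Lambda(G)$.
\end{proposition}

\begin{proof}
Tame modules are closed under tensor products, since $F^N(K\otimes K')$ is a colimit of modules $F^iK\otimes F^{i'}K'$ with $i+i'\geq N$. They are closed under geometric realisations, since each homotopy group of a realisation of connective modules depends on finitely many terms.

Next, let $K$ be a tame filtered $B$-module and let $k\geq1$. Given $m$, choose $N$ such that $K\to K/F^N$ has $m$-connective fibre. By (A2) and (A3), so does $\LSym^k_B(K)\to\LSym_B^k(K/F^N)$. The module $K/F^N$ is a sifted colimit of finite sums of modules $B(i)$ with $i<N$, so $F^i\LSym^k_B(K/F^N)=0$ for $i\geq kN$. Hence $\LSym^k_B(K)$ is tame.

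If $K$ is also $1$-connective, then $\gr\LSym^k_B(K)$ is $k$-connective by (A3). Being tame, $\LSym^k_B(K)$ is then $k$-connective as well. It follows that $T=\bigoplus_{k\geq1}\LSym_B^k$ preserves $1$-connective tame modules.

Now let $S=B\otimes_GB$. It is tame by the bar construction, and its augmentation ideal $\bar S\simeq B\otimes_G\cofib(G\to B)$ is $1$-connective. By (A1),
\[L_{B/G}\simeq B\otimes_SL_{S/B}\simeq|T^{\circ\bullet}\bar S|\]
is tame. Finally, $\Lambda(G)$ is connective, and the fibre sequence $\Lambda(G)\to L_{B/R}\to L_{B/G}$ gives $F^i\Lambda(G)\simeq F^iL_{B/G}[-1]$ for $i\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tower}]
Suppose that $f_n\colon G\to G_n$ has been constructed, and put $Q_n=\cofib(\Lambda(f_n))$. It is tame by Proposition \ref{tame}. As $F^0f_n$ is an equivalence, $F^0Q_n=0$; as $\gr^0Q_n=0$, also $F^1Q_n=0$. The square \eqref{eq:square} gives a map
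\[f_{n+1}\colon G\longrightarrow G_{n+1}:=G_n\times_{B\oplus Q_n}B,\]
which is an equivalence on $F^0$. As a filtered module, $G_{n+1}$ is the fibre of $G_n\to\cofib(f_n)\xrightarrow{h}Q_n$. Both maps are surjective on $\pi_0$, the second by Lemma \ref{hurewicz}. So $G_{n+1}$ is connective, and therefore tame. Finally, $\cofib(f_{n+1})\simeq\fib(h)$ has $\gr^i=0$ for $i\leq n+1$, by the same lemma.
\end{proof}

\section{Pro-foliations}

We now establish the two properties of pro-foliations on which integration depends. They are closed under totalisations (Proposition \ref{profol}), and they cannot detect a change of filtration (Theorem \ref{invariance}). For an $\infty$-category $\mathcal A$ with finite limits, we identify $\Pro(\mathcal A)^\op$ with the left exact functors $\mathcal A\to\sS$. Recall that $\Pro(\mathcal A)$ has all limits, and that the extension of a left exact functor to pro-objects preserves them.

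\subsection{Pro-modules}\label{sec:promod}
Write $\Mod_B^b\subset\Mod_B^-$ for the bounded and the eventually connective modules, and let $\PP_B=\Pro(\Mod_B^b)$, a stable $\infty$-category. For bounded $M$, the functor $\hom(-,M)$ sends limits in $\PP_B$ to colimits of spectra. Restriction of left exact functors defines an exact functor
\[j\colon\Pro(\Mod_B^-)\longrightarrow\PP_B\]
which preserves cofiltered limits and sends a module $M$ to the tower $\{\tau_{\leq m}M\}$. Since $\lim jM\simeq M$, it is fully faithful on $\Mod_B^-$. We define $\otimes$ and $\LSym^k$ on $\PP_B$ by applying $\otimes_B$ and $\LSym^k_B$ levelwise and then applying $j$. They preserve cofiltered limits, and $\otimes$ is exact in each variable. So $\otimes$ preserves all limits in each variable.

\begin{lemma}\label{descend}
The functors $\otimes$ and $\LSym^k$ preserve $\Mod_B^-$ and commute with $j$.
\end{lemma}

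\begin{proof}
Let $M$ be $(-c)$-connective, $c\geq0$. Applying (A2) to $M\to0\to M[1]$ shows, by induction on $c$ and $k$, that $\LSym^k(M)$ is $(-kc)$-connective. Applying it to $\tau_{>m}M\to M\to\tau_{\leq m}M$ for $m\geq 0$ then shows that $\LSym^k(M)\to\LSym^k(\tau_{\leq m}M)$ has $(m+1-kc)$-connective fibre. Thus $j\LSym^k(M)\simeq\LSym^k(jM)$, and the same follows for pro-objects by taking cofiltered limits. The corresponding estimate for $\otimes$ is immediate.
\end{proof}

The next lemma is a variant of \cite[Proposition 3.37]{BM}.

\begin{lemma}\label{tot}
For $k\geq1$, the functor $\LSym^k\colon\PP_B\to\PP_B$ preserves totalisations.
\end{lemma}

\begin{proof}
We use induction on $k$. For a cosimplicial object $M$, let $\delta(M)$ be the cofibre of $\LSym^k(\Tot M)\to\Tot\LSym^k(M)$. Arrows in $\PP_B$ are the same as pro-objects in arrows, so the filtration (A2) extends naturally to $\PP_B$. Given a cofibre sequence $M'\to M\to M''$ of cosimplicial objects, $\delta(M)$ is therefore filtered by the cofibres of the maps
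\[\LSym^a(\Tot M')\otimes\LSym^{k-a}(\Tot M'')\longrightarrow\Tot\big(\LSym^a(M')\otimes\LSym^{k-a}(M'')\big).\]
For $0<a<k$ these maps are equivalences, by induction and because $\Delta^\op$ is sifted. We get a cofibre sequence $\delta(M')\to\delta(M)\to\delta(M'')$.

The cosimplicial objects with $\delta=0$ thus form a stable subcategory. It is closed under cofiltered limits, hence under all limits. For $K\in\PP_B$ and $q\geq0$, it contains the cofree object $[m]\mapsto K^{\mathrm{Hom}([m],[q])}$, since this admits a split coaugmentation. The cofree objects generate $\Fun(\Delta,\PP_B)$ under limits.
\end{proof}

\subsection{Pro-objects in filtered rings}
By Lemmas \ref{weights} and \ref{descend}, the functors $\lambda_n$ and $\Lambda_n$ send $\C_B^-$ to $\Mod_B^-$. We apply them, and $\gr^n$, levelwise to pro-objects.

\begin{lemma}\label{detect}
For a map $u\colon P\to P'$ in $\Pro(\C_B^-)$, the following are equivalent:
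\begin{enumerate}
\item $j\gr^n(u)$ is an equivalence for all $n\geq1$;
\item $j\lambda_n(u)$ is an equivalence for all $n\geq1$;
\item $\Map(P',H)\to\Map(P,H)$ is an equivalence for all $H\in\N_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotients with $k\geq2$ in Lemma \ref{weights} involve only the $\lambda_i$ with $i<n$. By Lemma \ref{descend} and induction on $n$, conditions (1) and (2) are equivalent. By Corollary \ref{principal}, it suffices to test (3) on the objects $B\oplus M(n)$. By \eqref{eq:der}, it then says that every $j\Lambda_n(u)$ is an equivalence. This is equivalent to (2), because $\Lambda_n$ is an iterated extension of $\lambda_1,\dots,\lambda_n$ and the constant functor $L_{B/R}$.
\end{proof}

For $G\in\C_B$, let $jG\in\Pro(\N_B)$ be given by the left exact functor $\Map(G,-)$ on $\N_B$. It depends only on the completion of $G$.

\begin{corollary}\label{j}
The functors $\gr^n\colon\Pro(\N_B)\to\PP_B$, $n\geq1$, preserve limits and are jointly conservative. On $\C_B^-$ we have $\gr^nj\simeq j\gr^n$, and $j$ preserves finite limits. Moreover, $j$ identifies the complete objects of $\C_B^-$ with the full subcategory of those $P$ for which every $\gr^nP$ lies in $j(\Mod_B^-)$.
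\end{corollary}

\begin{proof}
The functors $\gr^n$ are left exact on $\N_B$, and Lemma \ref{detect} gives conservativity. For $G\in\C_B^-$, the tautological map $G\to jG$ in $\Pro(\C_B^-)$ satisfies condition (3) of that lemma, so $j\gr^nG\simeq\gr^njG$. Preservation of finite limits can now be checked on each $\gr^n$.

For $P\in\Pro(\N_B)$, the limit $\lim P$ in large filtered algebras is complete, and $\gr^n\lim P\simeq\lim\gr^nP$. If $G\in\C_B^-$ is complete, it follows that $G\simeq\lim jG$, which gives full faithfulness. If every $\gr^nP$ lies in $j(\Mod_B^-)$, then $G=\lim P$ is small and lies in $\C_B^-$, and $jG\to P$ is an equivalence on each $\gr^n$.
\end{proof}

\begin{proposition}\label{profol}
\leavevmode
\begin{enumerate}
\item An object $P\in\Pro(\N_B)$ is a pro-foliation if and only if
\[\Map(P,B\oplus M(n-1))\longrightarrow\Map(P,B\oplus M(n))\]
is an equivalence for all $n\geq2$ and all bounded $M$.
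\item Pro-foliations are closed under cofiltered limits and totalisations in $\Pro(\N_B)$.
\item The functor $j$ sends foliations to pro-foliations. It identifies $\Fol^-(B)$ with the full subcategory of pro-foliations $P$ such that $\gr^1P\in j(\Mod_B^-)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:der}, the condition in (1) says that $j\lambda_n(P)=0$ for all $n\geq2$. Suppose that $j\lambda_i(P)=0$ for $2\leq i<n$. Then Lemmas \ref{weights} and \ref{descend} give a cofibre sequence
\[\LSym^n(\gr^1P)\longrightarrow\gr^nP\longrightarrow j\lambda_n(P),\]
so (1) follows by induction. Part (2) follows from Lemma \ref{tot} and Corollary \ref{j}. If $\F$ is any foliation, then $\gr\F$ is freely generated in weight $1$, so $\lambda_n(\F)=0$ for $n\geq2$. By \eqref{eq:der}, $j\F$ satisfies the condition in (1). The last claim follows from Corollary \ref{j} and Lemma \ref{descend}.
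\end{proof}

\subsection{Independence of the filtration}

\begin{theorem}\label{invariance}
Let $P$ be a pro-foliation and let $f\colon G\to G'$ be as in Theorem \ref{tower}. Then $\Map(P,jG)\to\Map(P,jG')$ is an equivalence.
\end{theorem}

\begin{proof}
Consider the stable $\infty$-category of filtered $B$-modules $K$ with $B\oplus K\in\N_B$. The left exact functor $K\mapsto\Map(P,B\oplus K)$ lifts to an exact functor to spectra. By Proposition \ref{profol}(1), it vanishes on $\cofib(M(i-1)\to M(i))$ for $i\geq2$. This is the filtered module whose only nonzero stage is $F^i=M$. Every $K$ with $F^0K=F^1K=0$ is a finite extension of such modules, so $\Map(P,B\oplus K)$ is contractible for these $K$.

Now take the tower of Theorem \ref{tower}. Since $Q_n$ is tame, the previous paragraph applies to each $\tau_{\leq m}Q_n$. By Corollary \ref{j}, we can check on graded pieces that
\[j(B\oplus Q_n)\simeq\lim_m\,(B\oplus\tau_{\leq m}Q_n)\qquad\text{and}\qquad jG\simeq\lim_njG_n\]
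in $\Pro(\N_B)$. The first equivalence shows that $\Map(P,j(B\oplus Q_n))$ is contractible. As $j$ preserves finite limits, $\Map(P,jG_{n+1})\simeq\Map(P,jG_n)$. The second equivalence then gives the result.
\end{proof}

\subsection{Pullback of foliations}\label{sec:basechange}
The $\infty$-categories $\C_B$ are the fibres of the cartesian fibration $\gr^0$, whose transport along $f\colon B\to B'$ is $f_*H=H\times_{B'}B$. This does not change the graded pieces of positive weight. Hence $f_*$ sends $\N_{B'}$ to $\N_B$ and $\N_{B'}^\cn$ to $\N_B^\cn$, and $f_*(B'\oplus M(n))=B\oplus M(n)$. We define the pullback of a pro-object by precomposition:
\[\Map(f^*P,H)=\Map(P,f_*H).\]
By Proposition \ref{profol}(1), this makes $B\mapsto\ProFol(B)$ a functor.

By (A4), $B\mapsto\adic(R\to B)$ is left adjoint to $\gr^0$. On complete objects, $f_*$ therefore has the left adjoint
\[f^*\F=\big(\F\otimes_{\adic(R\to B)}\adic(R\to B')\big)^\wedge.\]
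If $\F$ is a foliation, then (A4) shows that $\gr f^*\F$ is freely generated in weight $1$, and that $L_{f^*\F}$ is the pushout of $B'\otimes_BL_\F\leftarrow B'\otimes_BL_{B/R}\to L_{B'/R}$. So $\Fol(B)$ and $\Fol^-(B)$ are functorial in $B$. The adjunction between $f^*$ and $f_*$ makes $j\colon\Fol(B)\to\ProFol(B)$ natural.

\section{Infinitesimal deformations along a foliation}

This section treats the affine case, in the language of deformation functors. The result is Theorem \ref{affine}.

\subsection{Nilpotent extensions}
Let $\Nil_B$ be the $\infty$-category of animated $R$-algebras $A$ over $B$ for which $A\to B$ is a nilpotent extension with bounded fibre. A map in $\Nil_B$ is a \emph{surjection} if it is surjective on $\pi_0$. A \emph{principal extension} is a map $A_\eta=A\times_{B\oplus M[1]}B\to A$, where $M$ is a bounded connective $B$-module and $\eta\colon A\to B\oplus M[1]$ is a map in $\Nil_B$. The following is proved like \cite[Proposition 4.3]{BMN}.

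\begin{lemma}\label{decompose}
Every surjection $A'\to A$ in $\Nil_B$ is a finite composite of principal extensions.
\end{lemma}

\begin{proof}
Let $J$ be the fibre, let $\pi_dJ$ be its lowest nonzero homotopy group, and put $I=\ker(\pi_0A'\to\pi_0B)$. Then $N=\pi_dJ/I\pi_dJ$ is a $\pi_0B$-module, and (A5) provides a map $L_{A/A'}\to N[d+1]$. It classifies a factorisation $A'\to A_\eta\to A$ in which the first map has fibre $\fib(J\to N[d])$. This replaces $\pi_dJ$ by $I\pi_dJ$ and leaves the other homotopy groups unchanged. The process terminates because $I$ is nilpotent and $J$ is bounded.
\end{proof}

\begin{definition}
A \emph{formal moduli problem} is a functor $Z\colon\Nil_B\to\sS$ with $Z(B)\simeq*$ that preserves pullbacks along surjections. These form an $\infty$-category $\FMP_B$. For bounded connective $M$, the \emph{tangent spectrum} $T_Z(M)$ is formed by the spaces $Z(B\oplus M[k])$, $k\geq0$.
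\end{definition}

By Lemma \ref{decompose}, it suffices to check the pullback condition on the squares that define principal extensions. For the same reason, a map in $\FMP_B$ is an equivalence as soon as it is one on all tangent spectra. For $B\to B'$, precomposition with $A'\mapsto A'\times_{B'}B$ defines a functor $\FMP_B\to\FMP_{B'}$. Write $\Spf(A)=\Map_{\Nil_B}(A,-)$.

\begin{proposition}[Lurie]\label{resolution}
Every $Z\in\FMP_B$ is the geometric realisation, in $\Fun(\Nil_B,\sS)$, of a simplicial object whose terms are filtered colimits of functors $\Spf(A)$.
\end{proposition}

\begin{proof}
This is proved in \cite[Proposition 1.5.8]{DAGX} for formal moduli problems in any deformation context, that is, any presentable $\infty$-category with a set of spectrum objects. We work in the large universe. Take animated $R$-algebras over $B$, with the spectrum objects $(B\oplus M[k])_k$ for small bounded connective $M$. By Lemma \ref{decompose}, the test objects of this context form $\Nil_B$, and its formal moduli problems form $\FMP_B$.
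\end{proof}

\subsection{The affine equivalence}

\begin{construction}
For $A\in\Nil_B$, write $\adic(A)=\adic(A\to B)$ and $D(A)=j\adic(A)$. By (A4), the completion of $\adic(A)$ is a foliation, so $D(A)$ is a pro-foliation. Define
\[\Phi\colon\Pro(\N_B)^\op\longrightarrow\Fun(\Nil_B,\sS),\qquad\Phi(P)(A)=\Map(P,D(A)).\]
It has the left adjoint $\OO(Z)=\lim_{(A,\,z\in Z(A))}D(A)$, the limit being taken in $\Pro(\N_B)$.
\end{construction}

\begin{theorem}\label{affine}
The functors $\Phi$ and $\OO$ restrict to inverse equivalences $\ProFol(B)\simeq\FMP_B$, naturally in $B$.
\end{theorem}

We first show that $\Phi$ takes values in $\FMP_B$. Write $U\colon\N_B^\cn\to\Nil_B$ for the functor $F^0$ that forgets the filtration.

\begin{proposition}\label{phi}
Every object of $\Nil_B$ lies in the essential image of $U$. If $P$ is a pro-foliation, then $\Phi(P)$ is a formal moduli problem, and there are natural equivalences
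\begin{align}
\Phi(P)(UG)&\simeq\Map(P,G)\qquad(G\in\N_B^\cn),\label{eq:phiU}\\
T_{\Phi(P)}(M)&\simeq\hom(j\Lambda_1(P),M).\label{eq:tangent}
\end{align}
The pro-module $j\Lambda_1(P)$ lies in a natural fibre sequence
\begin{equation}\label{eq:anchor}
\gr^1P\longrightarrow j\Lambda_1(P)\longrightarrow jL_{B/R}.
\end{equation}
\end{proposition}

\begin{proof}
Let $G\in\N_B^\cn$. By (A4), $\adic(UG)$ is connective, $\Lambda(\adic(UG))$ has $F^i=0$ for $i\geq2$, and the counit $\adic(UG)\to G$ is an equivalence on $F^0$. Theorem \ref{invariance} applied to this counit gives \eqref{eq:phiU}. Taking $G=B\oplus M(1)$ and using \eqref{eq:der} gives \eqref{eq:tangent}. The sequence \eqref{eq:anchor} comes from $\lambda_1=\gr^1$.

Next, let $\eta\colon UG\to B\oplus M[1]$ classify a principal extension. It corresponds to a map $F^0\Lambda(G)\to M[1]$. Since $M$ is bounded and $\Lambda(G)$ is tame by Proposition \ref{tame}, this map factors through $\Lambda_n(G)$ for some $n$. Thus $\eta$ lifts to a map $G\to B\oplus M[1](n)$. The pullback $G\times_{B\oplus M[1](n)}B$ lies in $\N_B^\cn$, and $U$ sends its defining square to the square defining $(UG)_\eta$.

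By Lemma \ref{decompose} and induction, $U$ is essentially surjective. Every square defining a principal extension therefore lifts to a square in $\N_B^\cn$ that is cartesian in $\N_B$. By \eqref{eq:phiU}, $\Phi(P)$ sends it to a cartesian square, and $\Phi(P)(B)\simeq*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
\emph{The equivalence.} Let $Z\in\FMP_B$, and write $Z=|Z_\bullet|$ as in Proposition \ref{resolution}. Each $\OO(Z_n)$ is a cofiltered limit of objects $D(A)$, and $\OO(Z)=\Tot\OO(Z_\bullet)$. By Proposition \ref{profol}(2), all of these are pro-foliations. So the adjunction restricts to $\FMP_B$ and $\ProFol(B)$.

We check on tangent spectra that the unit $Z\to\Phi\OO(Z)$ is an equivalence. For $Z=\Spf(A)$, its value at $B\oplus M$ is identified by \eqref{eq:phiU} with the adjunction equivalence
\[\Map(A,B\oplus M)\simeq\Map(\adic(A),B\oplus M(1)).\]
It remains to see that both tangent spectra commute with the filtered colimits and the realisation from which $Z$ is built. For $T_Z$, this follows from $T_Z(M)=\colim_k\Sigma^{\infty-k}Z(B\oplus M[k])$, as those colimits are pointwise. On the other side, $\OO$ turns them into cofiltered limits and a totalisation. The functor $j\Lambda_1$ preserves these by \eqref{eq:anchor}, and $\hom(-,M)$ turns them back into colimits. By \eqref{eq:tangent}, the unit is an equivalence.

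If a map of pro-foliations is inverted by $\Phi$, then \eqref{eq:tangent} and \eqref{eq:anchor} show that it is an equivalence on $\gr^1$. It is then an equivalence on every $\gr^n$, hence an equivalence by Corollary \ref{j}. An adjunction with invertible unit and conservative right adjoint is an equivalence.

\emph{Naturality.} Consider the two restriction functors
\[\ProFol(B)\xrightarrow{\ r\ }\Fun(\N_B^\cn,\sS)\xleftarrow{\ U^*\ }\FMP_B,\qquad r(P)=\Map(P,-).\]
They are natural in $B$, since $U$ and the inclusion $\N_B^\cn\subset\N_B$ are maps of cartesian fibrations over animated $R$-algebras. By \eqref{eq:phiU}, $U^*\Phi\simeq r$. It suffices to show that $U^*$ is fully faithful, for then $r$ and $U^*$ identify both sides with the same subfunctor of $B\mapsto\Fun(\N_B^\cn,\sS)$.

We show that $\Map(Z,\Phi(P))\to\Map(U^*Z,r(P))$ is an equivalence for every functor $Z$ on $\Nil_B$ and every pro-foliation $P$. Since $U^*$ preserves pointwise colimits, we may take $Z=\Spf(A)$. Then $U^*Z=r(D(A))$, and the map is
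\[\Map(P,D(A))\longrightarrow\Map\big(r(D(A)),r(P)\big).\]
By the Yoneda lemma, it is an equivalence provided that $D(A)$ is a cofiltered limit of objects of $\N_B^\cn$. Now $D(A)$ is the limit of all $H\in\N_B$ under $\adic(A)$. For such $H$, the map $\pi_0F^0H\to\pi_0B$ is surjective, so $\gr^0\tau_{\geq0}H\simeq B$ and $\tau_{\geq0}H\in\N_B^\cn$. As $\adic(A)$ is connective, the connective $H$ form a coreflective subcategory of the indexing category. This subcategory is cofiltered and computes the same limit.
\end{proof}

\section{Formally integrating foliations}

We pass from formal moduli problems to formal thickenings in Section \ref{sec:thick}, and then prove the results of the introduction.

\subsection{Formal moduli problems and formal thickenings}\label{sec:thick}
A formal thickening $X\to Y$ and a point $x\in X(B)$ determine a formal moduli problem $Y_x(A)=Y(A)\times_{Y(B)}\{x\}$. The following extends \cite[Lemma 5.14]{BMN} from affine schemes to all prestacks.

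\begin{theorem}\label{global}
For every prestack $X$, the assignment $Y\mapsto(Y_x)_x$ is an equivalence
\[\Thick(X)\xrightarrow{\ \simeq\ }\lim_{\Spec(B)\to X}\FMP_B,\]
naturally in $X$.
\end{theorem}

\begin{proof}
\emph{The limit.} Let $\E$ be the $\infty$-category of all nilpotent extensions $(A\to B)$ of animated $R$-algebras with bounded fibre. The target functor $t$ is a cartesian fibration with fibres $\Nil_B$. An object of the limit is a functor on the category of elements of $X\circ t$ that inverts cartesian arrows and is a formal moduli problem on each fibre. Equivalently, it is a functor $W\colon\E\to\sS$ with a map to $X\circ t$ such that:
\begin{enumerate}[label=(\roman*)]
\item for $x\in X(B)$, the fibres $W_x(A)=W(A\to B)\times_{X(B)}\{x\}$ form a formal moduli problem;
\item for $f\colon B\to B'$ and $A'\in\Nil_{B'}$, the map $W_x(A'\times_{B'}B)\to W_{fx}(A')$ is an equivalence.
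\end{enumerate}
In particular $W(B\to B)\simeq X(B)$. A thickening $Y$ gives $W_Y(A\to B)=Y(A)\times_{Y(B)}X(B)$. This is functorial in the arrow $X\to Y$, and turns formal completion along $X'\to X$ into base change. So our functor is natural in $X$.

Let $(A_1\to B_1)\to(A_{01}\to B_0)$ be a map in $\E$, and let $A_0\to A_{01}$ be a surjection in $\Nil_{B_0}$. Then every $W$ as above satisfies
\begin{equation}\label{eq:star}
W(A_0\times_{A_{01}}A_1\to B_1)\simeq W(A_0\to B_0)\times_{W(A_{01}\to B_0)}W(A_1\to B_1).
\end{equation}
Indeed, on the fibres over $x\in X(B_1)$, condition (ii) lets us replace $A_0$ and $A_{01}$ by their pullbacks along $B_1\to B_0$, and then (i) applies.

\emph{The inverse.} Given $W$, define
\[Y_W(A)=\lim_n\,\colim_I\,W(\tau_{\leq n}A\to\pi_0A/I),\]
where $I$ runs over the filtered poset of nilpotent ideals. This is a convergent prestack. The maps $(A\to B)\to(\tau_{\leq n}A\to\pi_0B)$ induce natural maps $W(A\to B)\to Y_W(A)$. Taking $A=B$ gives $X\to Y_W$. This is an equivalence on infinitesimal prestacks, because the pairs with $J=I$ are cofinal in
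\[(Y_W)_{\inf}(A)=\colim_{J\subseteq I}W(\pi_0A/J\to\pi_0A/I).\]

To see that $Y_W$ has deformation theory, let $A=A_0\times_{A_{01}}A_1$ with $A_0\to A_{01}$ a nilpotent extension. Suppose first that these rings are truncated. Apply \eqref{eq:star} with $B_1=\pi_0A_1/I$ and $B_0=\pi_0A_{01}/J$, and take the filtered colimit over pairs of nilpotent ideals such that $I$ maps into $J$. The preimages of these ideals are cofinal among the nilpotent ideals of $\pi_0A$ and $\pi_0A_0$. So we obtain
\[Y_W(A)\simeq Y_W(A_0)\times_{Y_W(A_{01})}Y_W(A_1).\]
In general, let $A^{(n)}$ be the fibre product of the $n$-truncations. The connectivity of $A\to A^{(n)}$ tends to infinity, so $Y_W(A)\simeq\lim_nY_W(A^{(n)})$ by convergence. The general case follows, and $Y_W$ is a formal thickening.

\emph{The composites.} For a thickening $Y$ we have, naturally and under $X$,
\[Y_{W_Y}(A)\simeq\lim_n\,Y(\tau_{\leq n}A)\times_{Y_{\inf}(A)}X_{\inf}(A)\simeq Y(A).\]
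Conversely, consider the natural map $W(A\to B)\to Y_W(A)\times_{Y_W(B)}X(B)$. As $A\to B$ has bounded fibre, $A\simeq\tau_{\leq n}A\times_{\tau_{\leq n}B}B$ for large $n$. Both sides satisfy (ii), so we may assume that $A$ and $B$ are truncated. For a nilpotent ideal $I\subseteq\pi_0B$, formula \eqref{eq:star} gives
\[W(A\to B)\simeq W(A\to\pi_0B/I)\times_{W(B\to\pi_0B/I)}W(B\to B).\]
Taking the colimit over $I$ shows that the map is an equivalence.
\end{proof}

\subsection{Formal integration}
We begin with the example needed for the last assertion of the main theorem.

\begin{example}\label{counter}
Let $R=B=\mathbb Q[u]$ be free on a generator of degree $2$, and put $E=B[u^{-1}]=\colim_nB[-2n]$. The completion $\F$ of $\LSym_B(E(1))$ is a foliation with $\Lambda_1(\F)\simeq E$, and $B\to\F$ is not an equivalence. For bounded $M$ we have $\hom(E,M)=\lim_nM[2n]=0$. So $\Phi(j\F)\to\Phi(jB)$ is an equivalence on tangent spectra, and hence an equivalence.
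\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
Take the limit of the natural equivalences of Theorem \ref{affine} over all $\Spec(B)\to X$, and apply Theorem \ref{global}. This proves (1).

Let $Y=X/P$ and $x\in X(B)$. By \eqref{eq:tangent}, the restriction of $\mathrm{Der}_x(Y,-)$ to bounded connective modules is corepresented by $j\Lambda_1(x^*P)$, and it determines this pro-module. By convergence, $\mathrm{Der}_x(Y,M)\simeq\lim_m\mathrm{Der}_x(Y,\tau_{\leq m}M)$ for all connective $M$. Hence $\mathrm{Der}_x(Y,-)$ is corepresented by an eventually connective module if and only if $j\Lambda_1(x^*P)\in j(\Mod_B^-)$. By \eqref{eq:anchor} and Proposition \ref{profol}(3), this holds exactly when $x^*P$ comes from $\Fol^-(B)$.

For any foliation $\F$ on $X$, set $X/\F=X/j\F$. We have $\Lambda_1(x^*\F)\simeq\fib(L_{B/R}\to L_{x^*\F})$. Together with \eqref{eq:phiU} and \eqref{eq:der}, this gives the formula in (3) and the fibre sequence in (2). Example \ref{counter} shows that conservativity can fail.
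\end{proof}

\subsection{Partition Lie algebroids}
We use three results of \cite{BMN}, for $X$ as in Corollary \ref{cor:lie}. First, $Y\mapsto T_{X/Y}[1]$ is an equivalence from formal moduli stacks to partition Lie algebroids \cite[Theorem 1.7]{BMN}. Second, for $X=\Spec(B)$, pro-coherent modules are the functors $\hom(K,-)$ on bounded modules, where $K$ is a small cofiltered limit of coherent modules \cite[Appendix A.2]{BMN}. Third, let $\mathrm{Art}\subset\Nil_B$ consist of the iterated principal extensions of $B$ by coherent modules. If $Z_0$ is a formal moduli problem on $\mathrm{Art}$ with small values, then its left Kan extension to $\Nil_B$ is the formal moduli problem of a formal moduli stack \cite[Theorem 5.3, Corollary 5.12 and Lemma 5.14]{BMN}.

\begin{proof}[Proof of Corollary \ref{cor:lie}]
Formal moduli stacks form a full subcategory of $\Thick(X)$, by \cite[Definition 5.1]{BMN}. The first result and Theorem \ref{main} thus give the embedding.

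Let $X=\Spec(B)$, let $P$ be a pro-foliation, and put $Z=\Phi(P)$ and $Y=X/P$. The value of $T_{X/Y}[1]$ at $M$ is the cofibre of $\hom(L_{B/R},M)\to T_Z(M)$. By \eqref{eq:tangent} and \eqref{eq:anchor}, it is $\hom(\gr^1P,M)$. So if $Y$ is a formal moduli stack, then $\gr^1P$ is a small cofiltered limit of coherent modules.

Conversely, suppose that $\gr^1P$ has this form. Then $Z$ has small values, by Lemma \ref{decompose}. Let $Z'$ be the left Kan extension of $Z|_{\mathrm{Art}}$, and let $Y'$ be its formal moduli stack. The counit $Z'\to Z$ induces a map $T_{X/Y'}[1]\to T_{X/Y}[1]$, which is an equivalence on coherent modules. Both functors preserve small filtered colimits of uniformly bounded modules. As $B$ is coherent, every bounded module is such a colimit of coherent ones. Hence $Z'\to Z$ is an equivalence on all tangent spectra, and $Y\simeq Y'$.

Finally, $\mathfrak g$ is dually almost perfect precisely when $\gr^1P_{\mathfrak g}\simeq jE$ for an almost perfect module $E$. Every such $jE$ is a tower of coherent modules, so the last claim follows from Proposition \ref{profol}(3).
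\end{proof}

\subsection{Sheaves on the leaf space}\label{sec:sheaves}
By definition, $\QC(Y)_{\geq0}$ is the limit of $\Mod_{C,\geq0}$ over all maps $\Spec(C)\to Y$.

\begin{proof}[Proof of Theorem \ref{sheaves}]
Put $Z=\Phi(j\F)$ and $\F_A=\adic(A)^\wedge$. By Corollary \ref{j}, a point $z\in Z(A)$ is a map $\F\to\F_A$. The pairs $(A,z)$ form an $\infty$-category with terminal object $(B,*)$. We will prove that
\[\Crys(\F)_{\geq0}\ \simeq\ \lim_{(A,z)}\Crys(\F_A)_{\geq0}\ \simeq\ \lim_{(A,z)}\Mod_{A,\geq0}\ \simeq\ \QC(Y)_{\geq0}.\]

\emph{First equivalence.} The functor is completed base change. Let $(N_{A,z})$ be a compatible family, and let $N_0$ be the common value of $\gr^0$. By Theorem \ref{affine} and Corollary \ref{j}, $j\gr^n\F\simeq\lim_{(A,z)}j\gr^n\F_A$ in $\PP_B$. Both $jN_0\otimes-$ and the functor $\lim$ from $\PP_B$ to large modules preserve limits. Therefore
\[\gr^n\lim_{(A,z)}N_{A,z}\simeq\lim_{(A,z)}N_0\otimes_B\gr^n\F_A\simeq N_0\otimes_B\gr^n\F.\]
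So the limit is a crystal, and it defines a right adjoint. The unit and counit are equivalences on $\gr^0$, which detects equivalences of crystals.

\emph{Second equivalence.} A complete filtered module with $d$-connective graded pieces is $d$-connective, by the Milnor sequence. Hence the functor
\[\Mod_{A,\geq0}\longrightarrow\Crys(\F_A)_{\geq0},\qquad M\longmapsto(M\otimes_A\adic(A))^\wedge,\]
which is natural in $A$, has right adjoint $F^0$. Write $A=UG$ using Proposition \ref{phi}, and let $(G_n)$ be the tower of Theorem \ref{tower} for $\adic(A)\to G$. Each $M\otimes_AG_n$ is tame, hence complete, and has $F^0\simeq M$. Comparing graded pieces gives
\[(M\otimes_A\adic(A))^\wedge\simeq\lim_nM\otimes_AG_n,\]
so the unit is an equivalence. The cofibre $N$ of a counit map is then a connective crystal with $F^0N=0$. If $\gr^0N$ is $d$-connective, then so are all $\gr^iN$, and so is $F^1N$. Thus $\gr^0N\simeq F^1N[1]$ is $(d+1)$-connective. By induction $\gr^0N=0$, and hence $N=0$.

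\emph{Third equivalence.} We claim that $\colim_{(A,z)}\Spec(A)\to Y$ is an equivalence on every truncated ring $C$. Write $C_J=\pi_0C/J$ for nilpotent $J$. Both sides map to $X_{\inf}(C)$; fix a point of this space, represented by a map $B\to C_I$. The fibres of $\Spec(A)(C)$ and $Y(C)$ over it are
\[\colim_{J\supseteq I}\,\Spf(A)(C\times_{C_J}B)\qquad\text{and}\qquad\colim_{J\supseteq I}\,Z(C\times_{C_J}B).\]
The claim follows since $Z=\colim_{(A,z)}\Spf(A)$. For every animated ring $C$, Postnikov towers give $\Mod_{C,\geq0}\simeq\lim_n\Mod_{\tau_{\leq n}C,\geq0}$. So $\QC(-)_{\geq0}$ depends only on the values of a prestack on truncated rings, and the third equivalence follows.

The composite equivalence sends $\F$ to $\OO_Y$ and identifies $\gr^0$ with restriction to $X$. It preserves suspensions, hence mapping spectra. It therefore identifies $F^0N=\hom(\F,N)$ with global sections.
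\end{proof}

\appendix
\section{Background on derived algebra}\label{app}

We use the following standard facts. For the foundations, see \cite[Section 4]{Rak} and \cite[Section 2.1 and Appendix A.1]{BMN}.

\begin{enumerate}[label=(A\arabic*)]
\item Derived algebras, whether plain, graded or filtered, are algebras over a monad $\bigoplus_k\LSym^k$ that preserves sifted colimits. The functors $F^0$ and $\gr$ preserve limits and colimits of algebras, and commute with tensor products, $\LSym^k$ and cotangent complexes. Completion, the quotients $G/F^n$ and connective covers lift from filtered modules to filtered algebras, with their usual universal properties. If $S$ is an augmented $B$-algebra with augmentation ideal $\bar S$, its monadic resolution gives $B\otimes_SL_{S/B}\simeq|T^{\circ\bullet}\bar S|$, where $T=\bigoplus_{k\geq1}\LSym^k_B$.

\item For a cofibre sequence $M'\to M\to M''$ of plain or filtered modules, $\LSym^k(M)$ has a natural finite filtration with successive quotients $\LSym^a(M')\otimes\LSym^{k-a}(M'')$, for $a=k,\dots,0$. It is obtained by applying $\LSym^k$ to the two-step filtration $M'\to M$.

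\item For $k\geq1$ and $m\geq0$, the functor $\LSym^k$ preserves $m$-connective objects. If $M$ is a $1$-connective plain or graded $B$-module, then $\LSym^k_B(M)$ is $k$-connective, by Illusie's d\'ecalage \cite[Section 25.2.4]{SAG}.

\item The functor $G\mapsto(F^0G\to\gr^0G)$, from filtered derived $R$-algebras to maps of derived $R$-algebras, has a fully faithful left adjoint $\adic$. It sends $\pi_0$-surjections of animated rings to connective objects. For any $A\to B$, the graded algebra $\gr\adic(A\to B)$ is freely generated over $B$ by $L_{B/A}[-1]$ in weight $1$, and $L_{B/\adic(A\to B)}\simeq L_{B/A}(1)$. See \cite[Definition 2.5, Remark 2.10 and Lemma 2.12]{BMN}. The same functor is the Hodge-filtered infinitesimal cohomology of \cite[Section 9]{Ant}.

\item If a map $A'\to A$ of animated rings has $d$-connective fibre $J$, with $d\geq0$, then $L_{A/A'}$ is $(d+1)$-connective and the universal derivation induces an isomorphism $\pi_0A\otimes_{\pi_0A'}\pi_dJ\cong\pi_{d+1}L_{A/A'}$ \cite[Proposition 25.3.6.1]{SAG}.
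\end{enumerate}

\end{document}
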